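\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ide}{id}
\newcommand{\ot}{\otimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Non-noetherian twisted polynomial extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

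\begin{abstract}
Let $k$ be a field. We construct a principal ideal domain $A$ and a double Ore extension of $A$,
with two commuting variables, that is neither left nor right noetherian. This answers a question
of J.~J.~Zhang and J.~Zhang in the negative. The same result is obtained for every quantum or
Jordan plane, and for power series in two variables. We also give a connected graded domain
having a double Ore extension with zero divisors.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be a field and let $A$, $B$ be $k$-algebras. A twisted tensor product of $A$ with $B$ is a
multiplication on $A\ot B$ for which both factors are subalgebras and $a\ot b$ is the product of
$a$ and $b$. It is encoded by a twisting map $s\colon B\ot A\to A\ot B$ (see \cite{CSV},
\cite{VV}). If $B=k[y]$ and $s$ is bijective and preserves the degree in $y$, then one gets the
skew polynomial ring of an automorphism of $A$. By the Hilbert basis theorem this ring is
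noetherian when $A$ is. With two variables the same conditions produce the trimmed {\em double Ore
extensions} of J.~J.~Zhang and J.~Zhang \cite{ZZ1}, which were introduced as a source of
Artin--Schelter regular algebras of dimension four.

In \cite[Question~4.12]{ZZ1} it is asked whether a double Ore extension of a (right) noetherian
algebra is (right) noetherian. The problem is recalled as open in the survey \cite{Ro}, and the
results about it known to us are positive. The graded extensions of type $(14641)$ are shown to be
noetherian in \cite{ZZ2}, by means of a classification. Carvalho, Lopes and Matczuk
\cite[Corollary~2.5]{CLM} proved that the noetherian property, and also the property of being a
domain, pass to those double extensions that are iterated Ore extensions in the given variables.
For the closely related noncommutative symmetric algebras of rank two, the ascending chain
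condition was established by Van den Bergh \cite{VdB} over smooth schemes, and by Chan and Nyman
\cite{CN} over fields.

The purpose of this article is to show that the answer is negative, over every field and even for
coefficient rings of Krull dimension one. We find an algebra $A$ and a double Ore extension
$R=A\ot_s k[y_1,y_2]$ such that:
\begin{itemize}
\smallskip
\item $A$ is a domain in which all left ideals and all right ideals are principal,
\smallskip
\item $R$ has a cyclic left module and a cyclic right module of infinite uniform dimension.
\smallskip
\end{itemize}
So $R$ is not noetherian, and has no Krull dimension, on either side. The relation $y_2y_1=y_1y_2$
can be replaced by any of the homogeneous relations allowed in \cite{ZZ1}. Our algebra $A$ comes with no
grading, and we make no claim about connected graded noetherian coefficient rings.

Our construction resembles the method of Guccione, Guccione and Valqui \cite{GGV}. There a twisting map is
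replaced by a family of operators on $A$, the twisting of a monomial is a sum of compositions of
these operators, and new examples arise by prescribing the operators on generators and extending
them. Here we let such families act also on modules, where they may form {\em rectangular} matrices.
A $2\times 3$ matrix of operators exchanges $k[y_1,y_2]$ with a non-noetherian algebra on three
generators, of the kind studied in \cite{Zh}. If a finitely generated $A$-module $W$ carries such a
matrix, then the bimodule $Ay_1+Ay_2$, which is free of rank two on each side, transforms $W$ into
{\em three} copies of itself, and $R$ cannot be noetherian. The difficulty is to produce a
noetherian ring with such a module. We prescribe the operators on the arrows of a quiver and obtain
$A$ by localizing its category of representations.

Several tools are borrowed. The rectangular matrices are the modules over the algebras of Bichon
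\cite{Bi}, which generalize the Hopf algebras of \cite{DL}. Their relation with self-adjoint
functors appears in \cite{EO}. We use stability in the sense of King \cite{Ki}, and the
localization is modelled on the perpendicular categories of Geigle and Lenzing \cite{GL} and on
Schofield's universal localization of hereditary rings \cite{Sc}. Free constructions were used
earlier to obtain unusual principal ideal domains by Cohn and Schofield \cite{CS}.

\smallskip

All algebras are unitary $k$-algebras, all maps are $k$-linear and $\ot$ means $\ot_k$. In a tensor
product of maps, the name of a space stands for its identity map.

\smallskip

The material is arranged in the following way. Section~1 collects what we need about twisting maps
and matrices of operators. In Section~2 we prove Theorem~\ref{criterion}, a criterion for a twisted
extension to be non-noetherian. Section~3 introduces the category of representations and a
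self-adjoint functor on it. Its main result, Theorem~\ref{enough}, has a technical proof, which is
given in the appendix. In Section~4 we localize this category and show, in Theorem~\ref{pid}, that
a certain endomorphism ring is a principal ideal domain. Section~5 contains the main result of the
paper, Theorem~\ref{main}. From it we deduce that power series extensions, and smash products with
the commutative Hopf algebra $\cO(\SL_2)$, also fail to preserve the noetherian property. Finally,
in Section~6, which is independent of Sections~3 to~5, we prove that a double Ore extension of a
domain need not be a domain.

\section{Preliminaries}
A map $s\colon B\ot A\to A\ot B$ is a {\em twisting map} if
\begin{enumerate}
\smallskip
\item $s(1\ot a)=a\ot 1$ and $s(b\ot 1)=1\ot b$,
\smallskip
\item $s\circ(\mu_B\ot A)=(A\ot\mu_B)\circ(s\ot B)\circ(B\ot s)$,
\smallskip
\item $s\circ(B\ot\mu_A)=(\mu_A\ot B)\circ(A\ot s)\circ(s\ot A)$,
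\smallskip
\end{enumerate}
where $\mu$ denotes multiplication. Then $(\mu_A\ot\mu_B)\circ(A\ot s\ot B)$ makes $A\ot B$ into an
algebra $A\ot_sB$, which is generated by $A$ and $B$ subject to the commutation rule given by $s$.
In the presence of (1) and (2), it suffices to check (3) on a set of generators of $B$
\cite[Proposition~1.1]{GGV}.

Given $G\in\GL_n(k)$, let $V_G=k^n$, with basis $e_1,\dots,e_n$, and let $\sT(V_G)$ be its tensor
algebra. We set
$$
r_G=\sum_{a,b}G_{ab}\,e_a\ot e_b,\qquad C_G=\sT(V_G)/\langle r_G\rangle,\qquad
\kappa(G)=\sum_{a,b}G_{ab}(G^{-1})_{ab},
$$
and we define $\omega_G\colon V_G\ot V_G\to k$ by $\omega_G(e_a\ot e_b)=(G^{-1})_{ab}$. Note that
\begin{equation}\label{zigzag}
(\omega_G\ot V_G)(v\ot r_G)=v=(V_G\ot\omega_G)(r_G\ot v)\qquad\text{for all $v\in V_G$.}
\end{equation}

\begin{definition}
Let $G\in\GL_n(k)$ and $H\in\GL_m(k)$. A {\em $(G,H)$-module} is a vector space $M$ together with
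an $n\times m$ matrix $u=(u_{ab})$ of endomorphisms of $M$ such that
\begin{equation}\label{relations}
u^{\top}Gu=H\qquad\text{and}\qquad uH^{-1}u^{\top}=G^{-1}.
\end{equation}
In these products the entries are composed in the order in which they are written.
\end{definition}

Thus a $(G,H)$-module is a left module over the algebra $\cB(G,H)$ with generators $u_{ab}$ and
relations \eqref{relations}. For instance $k$, with the identity matrix, is a $(G,G)$-module. The
next result is \cite[Proposition~3.4 and the end of Section~4]{Bi}. It is proved there for
algebraically closed fields of any characteristic, and the general case follows by extension of
scalars.

\begin{theorem}[Bichon]\label{bichon}
If $n,m\ge 2$ and $\kappa(G)=\kappa(H)$, then $\cB(G,H)\ne 0$.
\end{theorem}

As in \cite[Theorem~2.1]{GGV}, a matrix $u$ of operators on $M$ determines a map
$s_M\colon\sT(V_G)\ot M\to M\ot\sT(V_H)$, by
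\begin{equation}\label{twist}
s_M(e_{a_1}\cdots e_{a_l}\ot x)=\sum_{b_1,\dots,b_l}u_{a_1b_1}\cdots u_{a_lb_l}(x)\ot
e_{b_1}\cdots e_{b_l}.
\end{equation}
Comparing coefficients, we see that \eqref{relations} is equivalent to
\begin{equation}\label{cupcap}
s_M(r_G\ot x)=x\ot r_H\quad\text{and}\quad (M\ot\omega_H)\,s_M(v\ot x)=\omega_G(v)\,x
\end{equation}
for all $x\in M$ and $v\in V_G^{\ot 2}$.

\begin{lemma}\label{operations}
Let $M$ be a $(G,H)$-module. Then:
\begin{enumerate}
\smallskip
\item $s_M$ is bijective and induces a bijection $\bar s_M\colon C_G\ot M\to M\ot C_H$.
\smallskip
\item If $M'$ is an $(H,K)$-module, then $M\ot M'$ is a $(G,K)$-module, with
$s_{M\ot M'}=(M\ot s_{M'})\circ(s_M\ot M')$.
\smallskip
\item The dual space $M^*$ is an $(H,G)$-module in such a way that, for $\varphi\in M^*$, $x\in M$
and $v\in\sT(V_H)$, evaluating the first factor of $s_{M^*}(v\ot\varphi)$ at $x$ gives
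$(\sT(V_G)\ot\varphi)\,s_M^{-1}(x\ot v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In degree one $s_M$ is given by the matrix $u^{\top}$, whose inverse is $GuH^{-1}$. In degree
$l$ it is a composition of $l$ bijections of this kind. By \eqref{cupcap} it carries
$V_G^{\ot i}\ot r_G\ot V_G^{\ot j}\ot M$ onto $M\ot V_H^{\ot i}\ot r_H\ot V_H^{\ot j}$.

\smallskip
\noindent (2) The composition is the map \eqref{twist} of the matrix $(\sum_bu_{ab}\ot u'_{bc})$,
and it satisfies \eqref{cupcap} because both factors do.

\smallskip
\noindent (3) Write $s_M^{-1}(x\ot e_b)=\sum_ae_a\ot w_{ba}(x)$. Then
$$
s_M^{-1}(x\ot e_{b_1}\cdots e_{b_l})=\sum_{a_1,\dots,a_l}e_{a_1}\cdots e_{a_l}\ot
w_{b_la_l}\cdots w_{b_1a_1}(x).
$$
Endow $M^*$ with the dual maps $w_{ba}^*$. Dualizing reverses compositions, so the stated formula
holds. Since $s_M^{-1}(x\ot r_H)=r_G\ot x$ and $(\omega_G\ot M)s_M^{-1}(x\ot v)=\omega_H(v)x$ for
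$v\in V_H^{\ot 2}$, that formula gives \eqref{cupcap} for $M^*$.
\end{proof}

\section{Twisted extensions in two variables}
Fix $p_{12},p_{11}\in k$ with $p_{12}\ne 0$, and put
\begin{equation}\label{EF}
E=\begin{pmatrix}-p_{11}&-p_{12}\\ 1&0\end{pmatrix},\qquad t=\kappa(E),\qquad
F=\begin{pmatrix}0&1&0\\ t&0&1\\ 1&0&0\end{pmatrix}.
\end{equation}
We write $y_1,y_2$ for the generators of $C_E$ and $z_1,z_2,z_3$ for those of $C_F$. The relation
of $C_E$ is $y_2y_1=p_{12}y_1y_2+p_{11}y_1^2$. So $C_E$ is an Ore extension of $k[y_1]$ associated
with an automorphism, and both $(y_1^iy_2^j)$ and $(y_2^iy_1^j)$ are bases of it. For $p_{12}=1$
and $p_{11}=0$ it is the polynomial ring $k[y_1,y_2]$.

\begin{remark}\label{double}
Let $s\colon C_E\ot A\to A\ot C_E$ be a bijective twisting map that preserves the degree in the
$y_i$'s, and let $R=A\ot_sC_E$. Each basis of $C_E$ is a basis of $R$ as a left and as a right
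$A$-module, and $y_1A+y_2A=Ay_1+Ay_2$. Hence $R$ is a {\em trimmed double Ore extension} of $A$ with
parameter $\{p_{12},p_{11}\}$, in the sense of \cite[Definition~1.3 and Convention~1.6]{ZZ1}.
\end{remark}

\begin{proposition}\label{twisting}
Let $A$ be an algebra that is an $(E,E)$-module through a matrix $\sigma=(\sigma_{ab})$. Assume that
$x\mapsto(\sigma_{ab}(x))$ is an algebra map $A\to M_2(A)$. Then $\bar s_A$ is a bijective twisting
map, and $R=A\ot_{\bar s_A}C_E$ is a trimmed double Ore extension of $A$ in which
$y_ax=\sum_b\sigma_{ab}(x)y_b$ for all $x\in A$.
\end{proposition}

\begin{proof}
Conditions (1) and (2) in the definition of a twisting map follow from \eqref{twist} and
$\sigma_{ab}(1)=\delta_{ab}$. On the generators $y_a$, condition (3) says that
$\sigma_{ac}(xx')=\sum_b\sigma_{ab}(x)\sigma_{bc}(x')$. Now apply Lemma~\ref{operations}(1) and
Remark~\ref{double}.
\end{proof}

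\begin{lemma}\label{wild}
We have $\kappa(F)=\kappa(E)$. Moreover the sums $\sum_{n\ge0}z_2^nz_1C_F$ and
$\sum_{n\ge0}C_Fz_3z_2^n$ are direct, and their terms are nonzero.
\end{lemma}

\begin{proof}
The rows of $F^{-1}$ are $(0,0,1)$, $(1,0,0)$ and $(0,1,-t)$, so $\kappa(F)=t$. The relation of
$C_F$ is $z_3z_1=-z_1z_2-tz_2z_1-z_2z_3$. In the degree-lexicographic order with $z_1<z_2<z_3$ its
leading word is $z_3z_1$, which does not overlap itself. By the diamond lemma \cite{Be}, the words
not containing $z_3z_1$ form a basis of $C_F$. Those beginning with $z_2^nz_1$ form a basis of
$z_2^nz_1C_F$, and those ending with $z_3z_2^n$ form a basis of $C_Fz_3z_2^n$. In each case
different values of $n$ give disjoint sets of words.
\end{proof}

\begin{theorem}\label{criterion}
Let $A$, $\sigma$ and $R$ be as in Proposition~\ref{twisting}.
\begin{enumerate}
\smallskip
\item Let $W\ne0$ be a left $A$-module that is also an $(E,F)$-module, with
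$$
u_{ac}(xw)=\sum_b\sigma_{ab}(x)u_{bc}(w)\qquad\text{for all $x\in A$ and $w\in W$.}
$$
Then $R\ot_AW$ contains an infinite direct sum of nonzero graded submodules.
\smallskip
\item Let $W'\ne0$ be a right $A$-module that is also an $(F,E)$-module, with
$$
u_{ac}(wx)=\sum_bu_{ab}(w)\sigma_{bc}(x)\qquad\text{for all $x\in A$ and $w\in W'$.}
$$
Then $W'\ot_AR$ contains an infinite direct sum of nonzero graded submodules.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $A$ and $C_E$ act on $W\ot C_F$ by
$$
x(w\ot f)=xw\ot f\quad\text{and}\quad y_a(w\ot f)=\sum_bu_{ab}(w)\ot z_bf.
$$
The second formula defines an action of $C_E$ by \eqref{cupcap}. By hypothesis the two actions
satisfy $y_ax=\sum_b\sigma_{ab}(x)y_b$, so $W\ot C_F$ is a left $R$-module. The $R$-linear map
$R\ot_AW=C_E\ot W\to W\ot C_F$ that extends $w\mapsto w\ot1$ is $\bar s_W$, and so it is bijective.
For each left ideal $I$ of $C_F$, the subspace $W\ot I$ is a submodule. The assertion now follows
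from Lemma~\ref{wild}.

\smallskip
\noindent (2) By hypothesis, the formula $z_a(w\ot f)=\sum_bu_{ab}(w)\ot y_bf$, for $w\in W'$ and
$f\in R$, gives well defined $R$-linear endomorphisms of $W'\ot_AR=W'\ot C_E$. By \eqref{cupcap}
they define a left action of $C_F$, and $\bar s_{W'}\colon C_F\ot W'\to W'\ot_AR$ is an isomorphism
of left $C_F$-modules. For each right ideal $I$ of $C_F$, the subspace
$\bar s_{W'}(I\ot W')=I\cdot(W'\ot_AR)$ is an $R$-submodule. Again Lemma~\ref{wild} applies.
\end{proof}

\section{Representations of a quiver with operators}
Here we build the category from which $A$ will be obtained. In this section and in the appendix,
$E$ may be any matrix in $\GL_2(k)$ and $F$ any invertible matrix. Put
$$
G_0=E,\qquad G_1=F,\qquad G_2=E,\qquad V_i=V_{G_i}.
$$
For $0\le i<j\le2$, let $M_{ij}$ be the free $\cB(G_i,G_j)$-module of countably infinite rank.

Let $\cA$ be the abelian category whose objects $X$ consist of three vector spaces $X_0,X_1,X_2$ and
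maps
$$
\rho^X_{ij}\colon X_i\to M_{ij}\ot X_j\qquad(0\le i<j\le2).
$$
Morphisms are triples of linear maps compatible with the $\rho_{ij}$'s. We call $X$ {\em finite} if
all $X_i$ are finite dimensional. Every object is the directed union of its finite subobjects.
Three objects with zero structure maps will play a special role:
$$
N=(k,0,0),\qquad S=(0,k,0),\qquad P=(0,0,k).
$$
For $X,Y\in\cA$, the map
$$
\bigoplus_i\Hom_k(X_i,Y_i)\to\bigoplus_{i<j}\Hom_k(X_i,M_{ij}\ot Y_j),\qquad
(f_i)\mapsto\bigl(\rho^Y_{ij}f_i-(M_{ij}\ot f_j)\rho^X_{ij}\bigr),
$$
has kernel $\Hom(X,Y)$. Its cokernel is $\Ext^1(X,Y)$, as one sees by choosing linear splittings of
an extension. Therefore a short exact sequence in either variable gives a six-term exact sequence
that ends with a surjection. Furthermore $\Ext^1(P,-)=0$, the functor $\Ext^1(-,Y)$ turns direct sums
into products, and for finite $X$ both $\Hom(X,-)$ and $\Ext^1(X,-)$ commute with directed unions.

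We define an exact functor $\Phi\colon\cA\to\cA$ by
$$
(\Phi X)_i=V_i\ot X_i\quad\text{and}\quad
\rho^{\Phi X}_{ij}=(s_{M_{ij}}\ot X_j)\circ(V_i\ot\rho^X_{ij}).
$$
The same formulas, with $V_i^{\ot n}$ in place of $V_i$, describe $\Phi^nX$. By \eqref{cupcap}, the
maps $x\mapsto r_{G_i}\ot x$ and $\omega_{G_i}\ot X_i$ define natural morphisms
$$
\eta_X\colon X\to\Phi^2X\quad\text{and}\quad\varepsilon_X\colon\Phi^2X\to X.
$$
By \eqref{zigzag} they make $\Phi$ adjoint to itself. Since $\Phi$ is exact, we get
\begin{equation}\label{adjunction}
\Hom(\Phi X,Y)\cong\Hom(X,\Phi Y)\quad\text{and}\quad\Ext^1(\Phi X,Y)\cong\Ext^1(X,\Phi Y).
\end{equation}
The first bijection is computed separately at each of the vertices $0$, $1$, $2$.

For a finite object $X$ we set
$$
\theta(X)=\dim X_2-\dim X_0\quad\text{and}\quad|X|=\dim X_2+\dim X_0.
$$
Both functions are additive on exact sequences, and both are doubled by $\Phi$. If $|X|>0$, the {\em
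slope} of $X$ is $\theta(X)/|X|$.

\begin{definition}
Let $X$ be a finite object and let $\lambda\in\mathbb{Q}$. We say that $X$ is {\em
$\lambda$-semistable} if $\theta(X)=\lambda|X|$ and $\theta(X')\ge\lambda|X'|$ for each subobject
$X'$. A nonzero $X$ is {\em positive} if $\theta>0$ on all its nonzero subobjects, and it is {\em
negative} if $\theta<0$ on all its nonzero quotients.
\end{definition}

\begin{lemma}\label{semistable}
If $X$ is $\lambda$-semistable, then so is $\Phi X$.
\end{lemma}

\begin{proof}
First note that, if $\lambda'<\lambda''$, then a morphism from a $\lambda'$-semistable object to a
$\lambda''$-semistable one vanishes at the vertices $0$ and $2$. Indeed, its image $I$ satisfies
$\lambda''|I|\le\theta(I)\le\lambda'|I|$.

Suppose that the lemma fails. A counterexample has $|X|>0$, and only finitely many slopes are
possible for each value of $|X|$. Choose one with $|X|$ minimal and, subject to this, with
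$\lambda$ minimal. Let $Y$ be a subobject of $\Phi X$ with $|Y|>0$ and least slope $\lambda^-$, and
let $Z$ be a quotient of $\Phi X$ with $|Z|>0$ and greatest slope $\lambda^+$. Then $Y$ is
$\lambda^-$-semistable and $Z$ is $\lambda^+$-semistable. As $\Phi X$ has slope $\lambda$ and is not
semistable, $\lambda^-<\lambda<\lambda^+$. Hence $Y\to\Phi X\to Z$ vanishes at the vertices $0$ and
$2$, and so
$$
|Y|+|Z|\le|\Phi X|=2|X|.
$$
Each of the adjoint morphisms $\Phi Y\to X$ and $X\to\Phi Z$ is nonzero at vertex $0$ or at vertex
$2$. By the first paragraph, $\Phi Y$ is not $\lambda^-$-semistable and $\Phi Z$ is not
$\lambda^+$-semistable. So $Y$ and $Z$ are counterexamples too, and $|Y|,|Z|\ge|X|$. This forces
$|Y|=|X|$, and then $\lambda^-<\lambda$ contradicts the choice of $X$.
\end{proof}

Let $\cE$ be the full subcategory of $0$-semistable objects. The image of a morphism in $\cE$ has
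$\theta\le0$ and $\theta\ge0$. It follows that $\cE$ is closed under kernels and cokernels, and it
is clearly closed under extensions. So $\cE$ is an abelian category of finite length, and the
subobjects in $\cE$ of $T\in\cE$ are its subobjects with $\theta=0$. Composition factors will always
be taken in $\cE$. The object $S$ is simple in $\cE$, and $\Phi\cE\subseteq\cE$ by
Lemma~\ref{semistable}.

\begin{definition}
We let $\cN$ be the class of all $T\in\cE$ such that $S$ is not a composition factor of $\Phi^nT$
for any $n\ge0$.
\end{definition}

Since $\Phi$ is exact, $\cN$ is closed under extensions and under subobjects and quotients in $\cE$.
Moreover $\Phi\cN\subseteq\cN$. The next theorem says that $\cN$ is large. We postpone its proof to
the appendix, so as not to interrupt the construction.

\begin{theorem}\label{enough}
Let $X$ be a finite object.
\begin{enumerate}
\smallskip
\item If $X$ is positive, then there is an exact sequence $0\to X\to X^+\to N\to0$, in which
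$X^+\in\cN$ if $\theta(X)=1$ and $X^+$ is positive if $\theta(X)>1$.
\smallskip
\item If $X$ is negative, then there is an exact sequence $0\to P\to X^-\to X\to0$, in which
$X^-\in\cN$ if $\theta(X)=-1$ and $X^-$ is negative if $\theta(X)<-1$.
\end{enumerate}
\end{theorem}

\section{A principal ideal domain}
We now make the objects of $\cN$ vanish. An object $Y$ is {\em local} if
$\Hom(T,Y)=0=\Ext^1(T,Y)$ for all $T\in\cN$. An object $D$ is {\em negligible} if each finite
subobject of $D$ is contained in a subobject that belongs to $\cN$.

\begin{lemma}\label{local}
\begin{enumerate}
\item Negligible objects are closed under direct sums, directed unions, extensions and $\Phi$.
\smallskip
\item Local objects are closed under finite direct sums, cokernels and $\Phi$.
\smallskip
\item If $D$ is negligible and $Y$ is local, then $\Hom(D,Y)=0=\Ext^1(D,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
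(1) Only extensions need an argument. Let $D'\subseteq D$ with $D'$ and $D/D'$ negligible, and let
$U\subseteq D$ be finite. Enlarging $U$, we may assume that its image $T''$ in $D/D'$ lies in $\cN$.
Choose $T'\in\cN$ with $U\cap D'\subseteq T'\subseteq D'$. Then $U+T'$ is an extension of $T''$ by
$T'$, and so it lies in $\cN$.

\smallskip
\noindent (2) The image $I$ of a morphism $Y\to Y'$ between local objects is local, because
$\Hom(T,I)\subseteq\Hom(T,Y')$ and $\Ext^1(T,I)$ is a quotient of $\Ext^1(T,Y)$. The six-term sequence
then shows that $Y'/I$ is local. For $\Phi$ use \eqref{adjunction} and $\Phi\cN\subseteq\cN$.

\smallskip
\noindent (3) The object $D$ is the directed union of its subobjects in $\cN$, so $\Hom(D,Y)=0$. An
extension of $D$ by $Y$ has exactly one splitting over each of these subobjects. By uniqueness, the
splittings glue together.
\end{proof}

\begin{proposition}\label{localization}
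Assume that $\Hom(T,X)=0$ for all $T\in\cN$. Then $X$ is a subobject of a local object $LX$ such
that $LX/X$ is negligible. For every local $Y$ and every $n\ge0$, restriction gives bijections
$$
\Hom(\Phi^nLX,Y)\cong\Hom(\Phi^nX,Y)\quad\text{and}\quad\Ext^1(\Phi^nLX,Y)\cong\Ext^1(\Phi^nX,Y).
$$
\end{proposition}

\begin{proof}
Let $T$ run over representatives of the simple objects of $\cN$. For each $T$ choose a basis of
$\Ext^1(T,X)$ over the division ring $\End(T)$, and let $D$ be the direct sum of one copy of $T$ for
each element of each of these bases. The bases define an extension $0\to X\to X'\to D\to0$ whose
connecting maps $\Hom(T,D)\to\Ext^1(T,X)$ are bijective. Hence $\Hom(T,X')=0$ and
$\Ext^1(T,X)\to\Ext^1(T,X')$ is zero. By induction on the length, $X'$ satisfies the same hypothesis
as $X$. Repeat the construction and let $LX$ be the union of
$X\subseteq X'\subseteq X''\subseteq\cdots$. Then $\Hom(T,LX)=0=\Ext^1(T,LX)$ for simple $T\in\cN$,
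and so for all $T\in\cN$. The remaining assertions follow from Lemma~\ref{local}.
\end{proof}

Every positive object satisfies the hypothesis of Proposition~\ref{localization}, since the
quotients of an object of $\cE$ have $\theta\le0$. In particular we can define
$$
\Omega=LP\qquad\text{and}\qquad\Lambda=\End(\Omega).
$$
For local $Y$ we have
\begin{equation}\label{projective}
\Hom(\Omega,Y)=\Hom(P,Y)=Y_2\qquad\text{and}\qquad\Ext^1(\Omega,Y)=0.
\end{equation}

\begin{lemma}\label{rankone}
\begin{enumerate}
\item If $X$ is positive and $\theta(X)=1$, then $LX\cong\Omega$.
\smallskip
\item If $X$ is negative and $Y$ is local, then $\Hom(X,Y)=0$.
\smallskip
\item Every finite subobject of $\Omega$ is contained in a finite subobject $X\supseteq P$ with
$X/P\in\cN$, and hence with $\theta(X)=1$.
\smallskip
\item Every nonzero finite subobject of $\Omega$ is positive.
\end{enumerate}
\end{lemma}

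\begin{proof}
(1) By Theorem~\ref{enough}(1), $\Hom(LX,Y)\cong\Hom(X,Y)\cong\Ext^1(N,Y)$, naturally in the local
object $Y$. This applies to $P$ as well. So $LX$ and $\Omega$ represent the same functor on local
objects.

\smallskip
\noindent (2) By Theorem~\ref{enough}(2) and induction on $-\theta(X)$, the object $X$ is a quotient
of an object of $\cN$.

\smallskip
\noindent (3) This holds because $\Omega/P$ is negligible.

\smallskip
\noindent (4) Let $Z\subseteq X$, with $X$ as in (3), and let $\bar Z$ be the image of $Z$ in $X/P$.
Then $\theta(Z)=\theta(Z\cap P)+\theta(\bar Z)$ and both terms are nonnegative. If $\theta(Z)=0$,
then $Z\cap P=0$ and $Z\cong\bar Z\in\cN$. Since $\Omega$ is local, $Z=0$.
\end{proof}

\begin{theorem}\label{pid}
Each nonzero element of $\Lambda$ is injective on $\Omega$. The algebra $\Lambda$ is a domain in
which every right ideal and every left ideal is principal.
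\end{theorem}

\begin{proof}
We identify $\Lambda$ with $\Omega_2$ by means of \eqref{projective}. So a subspace $U$ of $\Lambda$
is also a subobject $(0,0,U)$ of $\Omega$. The proof has five steps.

\smallskip
\noindent{\em Step 1: $\Lambda$ is a domain.} Let $a\ne0$ and let $X$ be as in
Lemma~\ref{rankone}(3). Since $a(P)\ne0$, Lemma~\ref{rankone}(4) gives $\theta(a(X))\ge1$. Thus
$\theta(X\cap\ker a)\le0$, and so $X\cap\ker a=0$. It follows that $a$ is injective.

\smallskip
\noindent{\em Step 2: finitely generated right ideals are principal.} Let $U\ne0$ be a finite
dimensional subspace of $\Lambda$. If $X,X'\subseteq\Omega$ are finite subobjects with $\theta=1$ that
contain $U$, then $\theta(X\cap X')+\theta(X+X')=2$, and each term is at least $1$. Hence there is a
smallest finite subobject $X(U)\supseteq U$ with $\theta=1$. Every $X'$ with
$U\subseteq X'\subsetneq X(U)$ has $\theta(X')\ge2$, so $X(U)/U$ is zero or negative.

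Let $j\colon LX(U)\to\Omega$ extend the inclusion. We claim that
\begin{equation}\label{ideal}
U\Lambda=j\circ\Hom(\Omega,LX(U)).
\end{equation}
A basis $a_1,\dots,a_m$ of $U$ gives maps $P\to X(U)$, which extend to maps
$g_i\colon\Omega\to LX(U)$ with $jg_i=a_i$. The cokernel $Y$ of $(g_i)\colon\Omega^m\to LX(U)$ is
local. The map $X(U)\to Y$ factors through $X(U)/U$, so it is zero by Lemma~\ref{rankone}(2). Hence
the projection $LX(U)\to Y$ is zero and $Y=0$. By \eqref{projective}, every map $\Omega\to LX(U)$
lifts to $\Omega^m$, which proves \eqref{ideal}. As $LX(U)\cong\Omega$, the right ideal $U\Lambda$ is
principal.

\smallskip
\noindent{\em Step 3: $\Lambda/a\Lambda$ has finite length for all $a\ne0$.} If $X\subseteq\Omega$ is
a finite subobject that contains $a(P)$ and has $\theta(X)=1$, then $X/a(P)\in\cE$ by
Lemma~\ref{rankone}(4). Let $\ell(X)$ be the number of composition factors of $X/a(P)$ that are not
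in $\cN$. Fix $X_a\supseteq P+a(P)$ with $X_a/P\in\cN$. Given $X$, choose $X'\supseteq X+X_a$ with
$X'/P\in\cN$. Then $X'/X_a\in\cN$, and therefore
$$
\ell(X)\le\ell(X')=\ell(X_a).
$$
Now let $a\in U\subseteq U'$. Then $X(U)\subseteq X(U')$ and $\ell(X(U))\le\ell(X(U'))$. If equality
holds, then $X(U')/X(U)\in\cN$. In this case the induced map $LX(U)\to LX(U')$ is an isomorphism,
because it induces a bijection on morphisms into each local object, and so $U\Lambda=U'\Lambda$ by
\eqref{ideal}. Thus a strictly increasing chain of finitely generated right ideals containing $a$
has at most $\ell(X_a)+1$ terms. It follows that all right ideals containing $a$ are finitely
generated and that $\Lambda/a\Lambda$ has finite length. By Step~2, every right ideal is principal.

\smallskip
\noindent{\em Step 4: given $a,b\ne0$, there is $(c,d)\ne(0,0)$ with $ca+db=0$.} Choose
$X\supseteq P+a(P)+b(P)$ with $X/P\in\cN$, and let $Z$ be the cokernel of
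$(a,b)^{\top}\colon P\to X\oplus X$. Since $X\oplus X$ is positive, all subobjects of $Z$ have
$\theta\ge0$, while $\theta(Z)=1$. Let $Z'$ be maximal among the subobjects of $Z$ with $\theta=0$.
Then $Z/Z'$ is positive and $\theta(Z/Z')=1$. We obtain a nonzero map
$$
X\oplus X\to Z/Z'\to L(Z/Z')\cong\Omega.
$$
As $X/P\in\cN$, restriction from $\Omega$ to $X$ is bijective on morphisms into local objects. So this
map extends to $(c,d)\colon\Omega^2\to\Omega$. The morphism $ca+db$ vanishes on $P$, and hence it is
zero.

\smallskip
\noindent{\em Step 5: left ideals are principal.} Let $a,b,c,d$ be as in Step~4. Cancelling a
generator of $c\Lambda+d\Lambda$, we may assume that $c\Lambda+d\Lambda=\Lambda$. The kernel of
$(c,d)\colon\Lambda^2\to\Lambda$ is then a direct summand of $\Lambda^2$. Since $\Lambda$ is a principal
right ideal domain, this kernel is free of rank one, with basis $(a',b')^{\top}$ say. Being a direct
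summand, it provides $x,x'\in\Lambda$ with $xa'+x'b'=1$. Write $a=a'g$ and $b=b'g$. Then $g=xa+x'b$,
and so $\Lambda a+\Lambda b=\Lambda g$. Thus finitely generated left ideals are principal.

Finally, let $0\ne\Lambda a_0\subseteq\Lambda a_1\subseteq\cdots$, and write $a_n=c_na_{n+1}$. The right
ideals $c_0\cdots c_n\Lambda$ form a descending chain and contain $a_0$. By Step~3 this chain
stabilizes. So $c_n$ is invertible for large $n$, and the given chain of left ideals stabilizes too.
\end{proof}

\section{Non-noetherian extensions}
In this section $E$ and $F$ are the matrices \eqref{EF}. It remains to transfer the operators from
$\cA$ to $\Lambda$ and to two of its modules.

\begin{definition}
Let $G\in\GL_n(k)$. An {\em object of type $G$} is an object $X$ with morphisms
$\iota_a\colon X\to\Phi X$ and $\pi_a\colon\Phi X\to X$, for $1\le a\le n$, such that
$\pi_a\iota_b=\delta_{ab}\ide$, $\sum_a\iota_a\pi_a=\ide$,
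$$
\eta_X=\sum_{a,b}G_{ab}\,\Phi(\iota_b)\iota_a\quad\text{and}\quad
\varepsilon_X=\sum_{a,b}(G^{-1})_{ab}\,\pi_a\Phi(\pi_b).
$$
\end{definition}

The maps $\iota_a(x)=e_a\ot x$, and the corresponding projections, make $P$ an object of type $E$ and
$S$ an object of type $F$. A nonzero morphism from $T\in\cE$ to $S$ makes $S$ a composition factor of
$T$. So $LS$ is defined. By Proposition~\ref{localization}, the maps $\iota_a$ and $\pi_a$ extend
uniquely to $\Omega$ and to $LS$. The above identities persist, because they compare morphisms into
local objects that agree on $\Phi^nP$, or on $\Phi^nS$, for some $n\le2$. Thus $\Omega$ has type $E$
and $LS$ has type $F$.

In the next lemma, the composition of a morphism with an extension class is the corresponding
pullback or pushout.

\begin{lemma}\label{types}
Let $X$ be of type $G$ and let $X'$ be of type $H$. The formula $u_{ab}(f)=\pi'_b\,\Phi(f)\,\iota_a$
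makes $\Hom(X,X')$ and $\Ext^1(X,X')$ into $(G,H)$-modules. If $g\colon X'\to X''$ is a morphism to a
third object with a type, then
\begin{equation}\label{composition}
u_{ac}(gf)=\sum_bu_{bc}(g)\,u_{ab}(f).
\end{equation}
\end{lemma}

\begin{proof}
We have $u_{ab}u_{a'b'}(f)=\pi'_b\Phi(\pi'_{b'})\,\Phi^2(f)\,\Phi(\iota_{a'})\iota_a$. By naturality,
$\Phi^2(f)\eta_X=\eta_{X'}f$ and $\varepsilon_{X'}\Phi^2(f)=f\varepsilon_X$. These identities also hold
for extension classes, since $\eta$ and $\varepsilon$ give morphisms between a short exact sequence and
its image under $\Phi^2$. Consequently
\begin{align*}
\sum_{a,a'}G_{aa'}u_{ab}u_{a'b'}(f)&=\pi'_b\Phi(\pi'_{b'})\,\eta_{X'}f=H_{bb'}f,\\
\sum_{b,b'}(H^{-1})_{bb'}u_{ab}u_{a'b'}(f)&=f\,\varepsilon_X\Phi(\iota_{a'})\iota_a=(G^{-1})_{aa'}f,
\end{align*}
which is \eqref{relations}. To get \eqref{composition}, insert $\sum_b\iota'_b\pi'_b=\ide$ between
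$\Phi(g)$ and $\Phi(f)$.
\end{proof}

\begin{lemma}\label{cyclic}
The right $\Lambda$-module $\Hom(\Omega,LS)$ and the left $\Lambda$-module $\Ext^1(LS,\Omega)$ are
cyclic and nonzero.
\end{lemma}

\begin{proof}
By Theorem~\ref{bichon} and Lemma~\ref{wild} there is a nonzero $m\in M_{12}$. Let $X=(0,k,k)$, with
$\rho_{12}(1)=m\ot1$. Its only nonzero subobjects are $P$ and $X$. So $X$ is positive, $\theta(X)=1$
and $X/P=S$. The inclusion of $P$ extends to a nonzero map $q\colon\Omega\to LX\cong\Omega$, which is
injective by Theorem~\ref{pid}. Its cokernel $Z$ is local. For each local $Y$,
$$
\Hom(Z,Y)\cong\ker\bigl(\Hom(X,Y)\to\Hom(P,Y)\bigr)\cong\Hom(S,Y)\cong\Hom(LS,Y).
$$
Hence $Z\cong LS$, and we have an exact sequence
$$
0\to\Omega\xrightarrow{\ q\ }\Omega\to LS\to0.
$$
Since $LS\supseteq S\ne0$, the element $q$ is not invertible in the domain $\Lambda$. Applying
$\Hom(\Omega,-)$ and $\Hom(-,\Omega)$, and using $\Ext^1(\Omega,\Omega)=0$, we obtain
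$\Hom(\Omega,LS)\cong\Lambda/q\Lambda$ and $\Ext^1(LS,\Omega)\cong\Lambda/\Lambda q$.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a field and let $p_{12},p_{11}\in k$, with $p_{12}\ne0$. There are a $k$-algebra $A$ and a
trimmed double Ore extension $R$ of $A$, with relation $y_2y_1=p_{12}y_1y_2+p_{11}y_1^2$, such that:
\begin{enumerate}
\smallskip
\item $A$ is a principal left ideal domain and a principal right ideal domain.
\smallskip
\item $R$ has a cyclic graded left module and a cyclic graded right module, each of which contains
an infinite direct sum of nonzero graded submodules.
\smallskip
\end{enumerate}
In particular $R$ is neither left nor right noetherian, and it has neither left nor right Krull
dimension.
\end{theorem}

\begin{proof}
Let $A=\Lambda^{\mathrm{op}}$. Item (1) is Theorem~\ref{pid}. By Lemma~\ref{types}, $A$ is an
$(E,E)$-module, with a matrix that we call $\sigma$. Clearly $\sigma_{ab}(1)=\delta_{ab}$, and
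\eqref{composition} says that $\sigma\colon A\to M_2(A)$ is multiplicative. Let $R$ be the double Ore
extension given by Proposition~\ref{twisting}.

The space $W=\Hom(\Omega,LS)$ is a left $A$-module and an $(E,F)$-module. The space
$W'=\Ext^1(LS,\Omega)$ is a right $A$-module and an $(F,E)$-module. By \eqref{composition} they
satisfy the identities required in Theorem~\ref{criterion}, and by Lemma~\ref{cyclic} they are cyclic
and nonzero. So $R\ot_AW$ and $W'\ot_AR$ have the properties stated in item (2). The last assertion
holds because a module that is noetherian, or has Krull dimension, has finite uniform dimension
\cite[6.2.6]{MR}.
\end{proof}

\begin{remark}
Take $p_{12}=1$ and $p_{11}=0$, and adjoin central variables to $R$. For each $n\ge2$ we get a
bijective, degree preserving twisting map $s$ such that $A\ot_sk[y_1,\dots,y_n]$ is not noetherian.
Hence the Hilbert basis theorem for these extensions holds for $n=1$ and for no larger $n$.
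\end{remark}

Twisted extensions by power series are considered in \cite[Section~5]{GGV}. In our situation they
are obtained by completing $R=\bigoplus_nR_n$ with respect to the degree.

\begin{corollary}
There are a principal ideal domain $A$ and a completed twisted tensor product of $A$ with
$k[[y_1,y_2]]$, given by a bijective twisting map, that is neither left nor right noetherian.
\end{corollary}

\begin{proof}
Let $R$ be as in Theorem~\ref{main}, with $p_{12}=1$ and $p_{11}=0$, and take $\hat R=\prod_nR_n$. On
each side $R$ has an infinite strictly increasing chain of graded one-sided ideals. The assignment
$\bigoplus_nI_n\mapsto\prod_nI_n$ turns it into such a chain of one-sided ideals of $\hat R$.
\end{proof}

\begin{corollary}
There is a principal ideal domain $A$ that is a module algebra over the affine commutative Hopf
algebra $\cO=\cO(\SL_2)$, and such that the smash product $A\#\cO$ is not right noetherian.
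\end{corollary}

\begin{proof}
For $p_{12}=1$ and $p_{11}=0$ the algebra $\cB(E,E)$ is $\cO$, with
$\Delta(u_{ac})=\sum_bu_{ab}\ot u_{bc}$ \cite[Section~2]{Bi}. So the algebra $A$ of Theorem~\ref{main}
is an $\cO$-module algebra. Sending $y_a$ to $u_{a1}$ embeds $R$ in $A\#\cO$, and
$A\#\cO\cong R\ot_{k[y_1,y_2]}\cO$ as left $R$-modules. Therefore the functor $-\ot_R(A\#\cO)$ is
$-\ot_{k[y_1,y_2]}\cO$. It is exact, since the projection of $\SL_2$ on its first column is a flat
morphism to the plane. The cyclic module $W'\ot_AR$ is free over $k[y_1,y_2]$. So each of its nonzero
submodules contains a copy of $k[y_1,y_2]$, and stays nonzero under this functor. Thus the cyclic
module $W'\ot_A(A\#\cO)$ contains an infinite direct sum of nonzero submodules.
\end{proof}

\section{Extensions with zero divisors}
We finish by showing that the property of being a domain does not pass to double Ore extensions
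either. Here a direct construction suffices, and the example is connected graded.

Let $\Gamma$ be a finite subgroup of $\GL_2(k)$ with no common eigenvector in $k^2$. One can take the
signed permutation matrices if $\operatorname{char}k\ne2$, and $\GL_2(\mathbb{F}_2)$ otherwise. Write
$y$ for the column $(y_1,y_2)^{\top}$. For every $\Gamma$-graded algebra $A$, the formula
\begin{equation}\label{graded}
s(f(y)\ot x)=x\ot f(gy)\qquad(g\in\Gamma,\ x\in A_g)
\end{equation}
defines a bijective, degree preserving twisting map $k[y_1,y_2]\ot A\to A\ot k[y_1,y_2]$.

Let $U$ and $U'$ be vector spaces with bases $(a_{g,i})$ and $(b_{g,i})$, where $g\in\Gamma$ and
$i\in\{1,2\}$. We give $a_{g,i}$ and $b_{g,i}$ degree $g$. Let $K\subseteq U\ot U'$ be the space of all
tensors
\begin{equation}\label{K}
\sum_{g,h,i,j}(hQ_{gh})_{ij}\,a_{g,i}\ot b_{h,j},
\end{equation}
where $(Q_c)_{c\in\Gamma}$ is any family of symmetric $2\times2$ matrices. It is a $\Gamma$-graded
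subspace.

\begin{lemma}\label{pure}
If $v\in U$ and $v'\in U'$ are nonzero, then $v\ot v'\notin K$.
\end{lemma}

\begin{proof}
Suppose that $v\ot v'$ has the form \eqref{K}. Let $\alpha_g,\beta_h\in k^2$ be the columns of
coordinates of $v$ and $v'$ in degrees $g$ and $h$. Then $Q_{gh}=(h^{-1}\alpha_g)\beta_h^{\top}$ for all
$g,h$. Some $Q_c$ is nonzero. Letting $(g,h)$ run over the pairs with $gh=c$, we see that all
$\alpha_g$ are nonzero and that all $\beta_h$ are nonzero multiples of a single vector $\beta$. Now take
$g=1$. The matrix $(h^{-1}\alpha_1)\beta_h^{\top}$ is nonzero and symmetric, so $h^{-1}\alpha_1$ is
proportional to $\beta$ for every $h$. Hence $\beta$ is a common eigenvector of $\Gamma$, a
contradiction.
\end{proof}

\begin{theorem}
The connected graded quadratic algebra $A=\sT(U\oplus U')/\langle K\rangle$ is a domain. Its trimmed
double Ore extension $A\ot_sk[y_1,y_2]$, with $s$ given by \eqref{graded}, is not a domain.
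\end{theorem}

\begin{proof}
Let $f=\sum_{g,i}a_{g,i}y_i$ and $f'=\sum_{h,j}b_{h,j}y_j$. These elements are nonzero, and
$$
ff'=\sum_{g,h,i,j}a_{g,i}b_{h,j}\,(hy)_i\,y_j.
$$
A linear form $\varphi$ on quadratic polynomials takes this element to the class of \eqref{K}, with
$Q_c=(\varphi(y_iy_j))$ for all $c$. So $ff'=0$.

The algebra $A$ is also graded by the free monoid on the two letters $U$ and $U'$. This monoid is
totally ordered by length and then lexicographically, compatibly with its product. So it suffices to
show that $xx'\ne0$ for nonzero $x\in A_w$ and $x'\in A_{w'}$, where $w$ and $w'$ are words. The
occurrences of $UU'$ in a word do not overlap. Hence $A_w$ is the tensor product described by $w$,
with each occurrence of $U\ot U'$ replaced by $(U\ot U')/K$. The multiplication
$A_w\ot A_{w'}\to A_{ww'}$ is therefore bijective, unless $w=w_0U$ and $w'=U'w'_0$. In that case it is
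the projection
$$
A_{w_0}\ot U\ot U'\ot A_{w'_0}\to A_{w_0}\ot\frac{U\ot U'}{K}\ot A_{w'_0}.
$$
Choose linear forms $\varphi$ on $A_{w_0}$ and $\varphi'$ on $A_{w'_0}$ such that $v=(\varphi\ot U)(x)$
and $v'=(U'\ot\varphi')(x')$ are nonzero. They take $xx'$ to the class of $v\ot v'$, which is nonzero by
Lemma~\ref{pure}.
\end{proof}

\appendix

\section{}
Here we prove Theorem~\ref{enough}, keeping the notation of Section~3. The idea is to attach $N$ to
$X$ along free generators that do not occur in $X$. We will then be able to list all the subobjects
with $\theta=0$ of the objects $\Phi^nX^+$.

Fix $n\ge0$. Given invertible matrices $G$, $H$ and a subspace $U\subseteq V_G^{\ot n}$, we let $[U]_H$ be
the smallest subspace of $V_H^{\ot n}$ such that
$$
s_{\cB(G,H)}(U\ot1)\subseteq\cB(G,H)\ot[U]_H.
$$

\begin{lemma}\label{supports}
Let $U\subseteq V_E^{\ot n}$ and set $U_i=[U]_{G_i}$. Then $U\subseteq U_0=U_2$ and, for all $i,j$ and each
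$(G_i,G_j)$-module $M$,
$$
s_M(U_i\ot M)=M\ot U_j.
$$
\end{lemma}

\begin{proof}
Each element of a $(G,H)$-module $M$ is the image of $1$ under a module map $\cB(G,H)\to M$. Hence
\begin{equation}\label{contained}
s_M(U'\ot M)\subseteq M\ot[U']_H\qquad\text{for all $U'\subseteq V_G^{\ot n}$.}
\end{equation}
Taking $M=k$ we get $U\subseteq[U]_E=U_0=U_2$.

We next show that $[U_i]_{G_j}\subseteq U_j$. Put $B=\cB(E,G_i)$ and $B'=\cB(G_i,G_j)$. For $v\in U$ write
$s_B(v\ot1)=\sum_lb_l\ot v_l$, with the $b_l$ linearly independent. As $v$ varies, the $v_l$ span $U_i$.
By Lemma~\ref{operations}(2) and \eqref{contained},
$$
\sum_lb_l\ot s_{B'}(v_l\ot1)=s_{B\ot B'}(v\ot1\ot1)\in B\ot B'\ot U_j.
$$
So $s_{B'}(v_l\ot1)\in B'\ot U_j$ for all $l$, as needed.

Now \eqref{contained} gives $s_M(U_i\ot M)\subseteq M\ot U_j$. The same inclusion for the
$(G_j,G_i)$-module $M^*$, together with Lemma~\ref{operations}(3), gives
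$s_M^{-1}(M\ot U_j)\subseteq U_i\ot M$.
\end{proof}

By this lemma, for each object $Y$ the spaces $U_i\ot Y_i$ form a subobject $\Psi_UY$ of $\Phi^nY$. We
put $\Theta_UY=\Phi^nY/\Psi_UY$. The functors $\Psi_U$ and $\Theta_U$ are exact, and $\Psi_U$ multiplies
both $\theta$ and $|\cdot|$ by $\dim U_0$.

\begin{lemma}\label{positive}
If $X$ is positive, then every nonzero subobject of $\Theta_UX$ has $\theta>0$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ be the least slope of a nonzero subobject of $X$, and let $X'$ be maximal among the
subobjects of slope $\lambda$. Then $X'$ is $\lambda$-semistable. For $X'\subsetneq X''\subseteq X$ we have
$\theta(X''/X')>\lambda|X''/X'|\ge0$, so $X/X'$ is zero or positive. By induction, $X$ has a finite
filtration whose factors are semistable of positive slopes. Note that $\lambda$ is not needed below,
only the least of these slopes, which we call $\lambda_0>0$.

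If $Y$ is $\mu$-semistable, then so is $\Phi^nY$, by Lemma~\ref{semistable}. Since
$\theta(\Psi_UY)=\mu|\Psi_UY|$, the quotient $\Theta_UY$ is $\mu$-semistable too. Intersecting with the
induced filtration of $\Theta_UX$, we find that each subobject $Z\subseteq\Theta_UX$ satisfies
$\theta(Z)\ge\lambda_0|Z|$.

Suppose that $\theta(Z)\le0$. Then $Z_0=Z_2=0$, so $Z_1$ lies in the kernel of $\rho_{12}^{\Theta_UX}$.
This map is the composition
$$
\frac{V_1^{\ot n}}{U_1}\ot X_1\longrightarrow\frac{V_1^{\ot n}}{U_1}\ot M_{12}\ot X_2\longrightarrow
M_{12}\ot\frac{V_2^{\ot n}}{U_2}\ot X_2.
$$
The first arrow is injective, because $(0,\ker\rho^X_{12},0)$ is a subobject of $X$ with $\theta=0$. The
second one is bijective by Lemma~\ref{supports}. Hence $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{enough}]
(1) For $j=1,2$ let $(x_{j,l})_l$ be a basis of $X_j$. The image of $\rho^X_{0j}$ involves only finitely
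many of the free summands of $M_{0j}$. Let $(m_{j,l})_l$ be the generators of distinct free summands
that are not among them. Define $T=X^+$ by $T_0=X_0\oplus k\nu$, $T_1=X_1$ and $T_2=X_2$, extending the
structure maps of $X$ by
$$
\rho^T_{0j}(\nu)=\sum_lm_{j,l}\ot x_{j,l}\qquad(j=1,2).
$$
We have an exact sequence $0\to X\to T\to N\to0$, and $\theta(T)=\theta(X)-1$. Since $\cB(E,E)\ne0$, a
subobject $Z$ of $T$ that is not contained in $X$ has $Z_2=X_2$, and so $\theta(Z)\ge\theta(T)$.
Therefore $T$ is positive if $\theta(X)>1$, and $T\in\cE$ if $\theta(X)=1$.

Assume that $\theta(X)=1$ and let $n\ge0$. Then $\Phi^nT\in\cE$ by Lemma~\ref{semistable}. Let
$Z\subseteq\Phi^nT$ be a subobject with $\theta(Z)=0$, and let $U$ be the image of $Z_0$ in
$(\Phi^nN)_0=V_0^{\ot n}$. We claim that $Z=\Psi_UT$.

For $v\in U$ choose an element $v\ot\nu+z$ of $Z_0$, with $z\in V_0^{\ot n}\ot X_0$. Its image under
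$\rho_{0j}^{\Phi^nT}$ lies in $M_{0j}\ot Z_j$. The component of this image in the summand generated by
$m_{j,l}$ is $s_{M_{0j}}(v\ot m_{j,l})\ot x_{j,l}$. By the definition of $U_j$, it follows that
$$
(\Psi_UT)_j=U_j\ot X_j\subseteq Z_j\qquad\text{for $j=1,2$.}
$$
So $Z+\Psi_UT$ and $Z$ can differ only at vertex $0$. If they did, then $\theta(Z+\Psi_UT)<0$, which is
impossible in an object of $\cE$. Thus $\Psi_UT\subseteq Z$. Since $U\subseteq U_0$, the subobject
$Z/\Psi_UT$ of $\Theta_UT$ has zero image in $\Theta_UN$, and so it is contained in $\Theta_UX$. It has
$\theta=0$, because $\theta(\Psi_UT)=\theta(T)\dim U_0=0$. By Lemma~\ref{positive} it is zero, which proves
the claim.

In particular, a subobject $Z$ of $\Phi^nT$ with $\theta(Z)=0$ is determined by $Z_0$. If $S$ were a
composition factor of $\Phi^nT$, there would be two such subobjects differing only at vertex $1$. We
conclude that $T\in\cN$.

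\smallskip
\noindent (2) We use duality. By \eqref{relations}, replacing $u$ by $u^{\top}$ turns a $(G,H)$-module
into an $(H^{-1},G^{-1})$-module, and it turns free modules into free modules. Let $M'_{ij}$ be
$M_{2-j,2-i}$ with this transposed structure. These are the data of Section~3 for the pair
$(E^{-1},F^{-1})$. Let $\cA'$, $\Phi'$ and $\cN'$ be the corresponding category, functor and class.

For a finite object $X$, write $\rho^X_{ij}=\sum_lm_l\ot f_l$ with $f_l\colon X_i\to X_j$. The spaces
$(X^*)_i=(X_{2-i})^*$ and the maps $\sum_lm_l\ot f_l^*$ define an object $X^*$ of $\cA'$. This gives an
exact duality between the finite objects of $\cA$ and those of $\cA'$. It changes the sign of $\theta$,
exchanges $N$ with $P$, and fixes $S$. The structure maps of $\Phi X$ are
$$
\sum_{l,a,b}u_{ab}(m_l)\ot e_{a\to b}\ot f_l,
$$
where $e_{a\to b}$ is the matrix unit sending $e_a$ to $e_b$. The dual of $e_{a\to b}$ is $e_{b\to a}$, and so
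$(\Phi X)^*\cong\Phi'(X^*)$. Hence the duality exchanges negative with positive objects, preserves
$0$-semistability, and takes $\cN$ onto $\cN'$. Item (2) now follows from item (1), applied to $X^*$.
\end{proof}

\end{document}
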